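\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,geometry,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{A direct approach to strong meromorphic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short direct proof of the Boudreaux--Shafikov characterization of strongly meromorphically convex totally real submanifolds of Stein manifolds. The Duval--Sibony theorem is obtained as a special case.
\end{abstract}
\maketitle

A compact $K\subset\C^n$ is \emph{rationally convex} if every point outside $K$ is a zero of a polynomial that has no zeros on $K$. Replacing polynomials with holomorphic functions on a Stein manifold $X$ leads to the \emph{strong meromorphic convexity} of Boudreaux--Shafikov~\cite{BoSh}. They proved that a compact totally real submanifold of $X$ has this property exactly when it is isotropic for a K\"ahler form with a global potential~\cite[Thm 3.2]{BoSh}. Their proof embeds $X$ in $\C^N$, extends the K\"ahler form, and leaves the main analytic work to the theorem of Duval--Sibony~\cite{DuSi}, which is the case $X=\C^n$.

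The purpose of this paper is to prove the characterization from textbook facts about Stein manifolds, with no appeal to~\cite{DuSi}. This is done in Section~\ref{s.ds}. We write down explicit integrals that do not vanish on the submanifold and are holomorphic up to an exponentially small error. A single $\db$-equation on a Hartogs domain, solved with no estimates, removes the error. Section~\ref{s.conv} fixes the terminology. Sections~\ref{s.approx} and~\ref{s.gen}, which are independent of Section~\ref{s.ds}, give short proofs of the two Oka--Weil theorems of~\cite{BoSh}.

\section{Meromorphic convexity}\label{s.conv}

Throughout, $X$ is a connected Stein manifold of positive dimension, compacts are nonempty, and $d^c=i(\db-\partial)$. We use the following classical results; see~\cite[Ch.~V and VII]{Ho}.
\begin{enumerate}
\item[(A)] $X$ is biholomorphic to a closed complex submanifold of some $\C^N$. We identify $X$ with this submanifold.
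\item[(B)] A complex manifold with a smooth strictly plurisubharmonic exhaustion function is Stein. On a Stein manifold every smooth $\db$-closed $(0,1)$-form is $\db$ of a smooth function.
\item[(C)] (Cartan) A holomorphic function, or a holomorphic section of a line bundle, given on a closed complex submanifold of a Stein manifold extends to the whole manifold. Every closed analytic subset of a Stein manifold is a common zero set of global holomorphic functions.
\item[(D)] (Oka--Weil) A function holomorphic near a holomorphically convex compact in a Stein manifold is a uniform limit on that compact of global holomorphic functions.
\end{enumerate}

A meromorphic function is \emph{strong} if it can be written as $m=f/g$, where $f,g\in\cO(X)$ have relatively prime germs at every point. Off its indeterminacy set $\mathcal I(m)=\{f=g=0\}$ it is a map into $\C\cup\{\infty\}$.

\begin{defn}[\cite{BoSh}]
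For a compact $K\subset X$, let $\mathcal{SM}\text{-hull}(K)$ be the set of $p\in X$ such that $|m(p)|\le\|m\|_K$ for every strong meromorphic function $m$ with $\mathcal I(m)\cap(K\cup\{p\})=\varnothing$. The compact $K$ is \emph{strongly meromorphically convex} if it equals this hull.
\end{defn}

We work with the following reformulation and include its standard proof.

\begin{prop}[cf.\ {\cite[Prop 1.2]{BoSh}}]\label{p.zero}
A point $p$ lies outside $\mathcal{SM}\text{-hull}(K)$ if and only if some function in $\cO(X)$ vanishes at $p$ and has no zeros on $K$.
\end{prop}

\begin{proof}
If $f$ is such a function, take $m=1/f$. Conversely, let $m=f/g$ be as in the definition, with $|m(p)|>\|m\|_K$. Then $m$ is finite on $K$, so $g$ has no zeros there. The function $g(p)f-f(p)g$ vanishes at $p$. On $K$ it equals $g\cdot(g(p)m-f(p))$, which has no zeros because $|g(p)|\,\|m\|_K<|f(p)|$.
\end{proof}

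\section{Meromorphic approximation}\label{s.approx}

Meromorphic approximation on Stein manifolds goes back to Hirschowitz~\cite{Hi}. The version below is due to Boudreaux--Shafikov. We derive it by Oka's classical device of passing to a graph.

\begin{theorem}[{\cite[Thm 2.1]{BoSh}}]\label{t.approx}
Let $h$ be holomorphic on an open neighbourhood $U$ of a strongly meromorphically convex compact $K\subset X$, and let $\varepsilon>0$. Then $\|h-f/g\|_K<\varepsilon$ for some $f,g\in\cO(X)$ whose germs are relatively prime at every point.
\end{theorem}

\begin{proof}
Let $B$ be the intersection of $X$ with a closed ball containing $K$ in its interior. For each $p\in B\setminus U$, Proposition~\ref{p.zero} gives $g_p\in\cO(X)$ with $g_p(p)=0$ and, after scaling, $|g_p|\ge1$ on $K$. Finitely many of the sets $\{|g_p|<1\}$ cover $B\setminus U$; call the corresponding functions $g_1,\dots,g_q$. The compact
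\[
P=\{(z,w)\in B\times\C^q:\ |w_j|\le1,\ w_jg_j(z)=1\text{ for all }j\}
\]
is holomorphically convex in $X\times\C^q$. It projects into $U$ and contains the graph of $(1/g_1,\dots,1/g_q)$ over $K$. By (D) and Taylor expansion in $w$, we can approximate $h(z)$ within $\varepsilon$ on $P$ by a polynomial in $w$ with coefficients in $\cO(X)$, of degree at most $\nu$, say. Substituting $w_j=1/g_j$ gives $\|h-f/g\|_K<\varepsilon$ with $f\in\cO(X)$ and $g=(g_1\cdots g_q)^\nu$.

The set $\{g=0\}$ has at most countably many irreducible components, and $f+c$ vanishes identically on a given one for at most one $c\in\C$. Replace $f$ by $f+c$, with $c$ small and different from these values. The inequality persists, and the germs are now relatively prime, since a common factor would make $f+c$ vanish on a whole component.
\end{proof}

\section{The Duval--Sibony characterization}\label{s.ds}

A submanifold $S\subset X$ is \emph{totally real} if none of its tangent spaces contains a complex line. We write $\iota_S:S\to X$ for the inclusion, and allow $S$ to be disconnected or to have boundary.

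\begin{theorem}[{\cite[Thm 3.2]{BoSh}}]\label{t.main}
For a smooth compact totally real submanifold $S$ of a Stein manifold $X$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is strongly meromorphically convex.
\item[(ii)] $\iota_S^*dd^c\varphi=0$ for some smooth strictly plurisubharmonic function $\varphi$ on $X$.
\end{enumerate}
\end{theorem}

For $X=\C^n$ this is~\cite[Thm 3.1]{DuSi}, since entire functions are limits of polynomials. Guedj~\cite{Gu} proved an analogue for Hodge forms and arbitrary hypersurfaces.

The difficult implication is (ii)$\Rightarrow$(i). The shortest earlier treatment we know is the outline by Duval--Gayet~\cite[\S1]{DuGa} of the argument of~\cite{DuSi} for Lagrangian submanifolds of $\C^n$. It perturbs $\varphi$ to obtain rational periods, builds an extension from $S$ that is $\db$-flat to high order, applies H\"ormander's weighted $L^2$ estimate, converts it to a uniform estimate, and constructs a second peak function at the point to be separated. None of these five steps occurs below. The $\db$-equation enters only through the qualitative statement (B).

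Our ingredients have the following sources. Auroux--Gayet--Mohsen~\cite{AGM} sum peak sections along an isotropic submanifold, with nearly parallel phases like our $u_k$, to obtain symplectic hypersurfaces that avoid it. Integrals of Gaussians along submanifolds appear in Baouendi--Treves~\cite{BaTr} and, in the Lagrangian setting, in Borthwick--Paul--Uribe~\cite{BPU}. Producing holomorphic functions as Taylor coefficients on a Hartogs domain goes back at least to Bremermann~\cite{Br}. For (i)$\Rightarrow$(ii) we follow the scheme of~\cite{DuSi}. The contribution here is to combine these ideas so that the five steps become unnecessary.

We first set up the integrals. Let $\varphi$ be smooth and strictly plurisubharmonic on $X$, and extend it in any way to a smooth real function on $\C^N$. For $\zeta\in S$ consider the Levi polynomial and the Levi form
\begin{align*}
Q_\zeta(z)&=\varphi(\zeta)+2\sum_j\varphi_{z_j}(\zeta)(z_j-\zeta_j)+\sum_{j,l}\varphi_{z_jz_l}(\zeta)(z_j-\zeta_j)(z_l-\zeta_l),\\
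L_\zeta(a,b)&=\sum_{j,l}\varphi_{z_j\bar z_l}(\zeta)\,a_j\bar b_l .
\end{align*}
By Taylor's formula, $\varphi(z)-\Re Q_\zeta(z)=L_\zeta(z-\zeta,z-\zeta)+O(|z-\zeta|^3)$. The form $L_\zeta$ is positive definite on $T_\zeta X$, and for $z\in X$ the vector $z-\zeta$ lies within $O(|z-\zeta|^2)$ of $T_\zeta X$. Since $S$ is compact, there are $c_0,C_0>0$ such that, for all small $r>0$,
\begin{equation}\label{e.levi}
c_0|z-\zeta|^2\le\varphi(z)-\Re Q_\zeta(z)\le C_0|z-\zeta|^2\qquad(\zeta\in S,\ z\in X,\ |z-\zeta|\le r).
\end{equation}
Fix such an $r$ and a smooth $\chi:\C^N\to[0,1]$ with $\chi(x)=1$ for $|x|\le r/2$ and $\chi(x)=0$ for $|x|\ge r$. Let $\sigma$ be the Riemannian measure on $S$. Given smooth functions $u_k:S\to\C$ with $|u_k|=1$, put
\begin{equation}\label{e.F}
F_k(z)=\int_S\chi(z-\zeta)\,e^{kQ_\zeta(z)}\,u_k(\zeta)\,d\sigma(\zeta),\qquad z\in X,\quad k=0,1,2,\dots
\end{equation}
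Isotropy is used only in the next lemma, which we prove after the theorem.

\begin{lemma}\label{l.lower}
If $\iota_S^*dd^c\varphi=0$, then the $u_k$ can be chosen so that $|F_k|\ge c\,k^{-N}e^{k\varphi}$ on $S$ for some $c>0$ and all large $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(ii)$\Rightarrow$(i). Fix $p\in X\setminus S$. Take $r<\operatorname{dist}(p,S)$, so that $F_k(p)=0$, and choose the $u_k$ as in Lemma~\ref{l.lower}. Set $\delta=c_0r^2/4$ and
\[
\Omega=\{(z,w)\in X\times\C:\ |w|<e^{\delta-\varphi(z)}\}.
\]
This manifold is Stein by (B), since $|z|^2+|w|^2+(1-|w|^2e^{2\varphi(z)-2\delta})^{-1}$ is a smooth strictly plurisubharmonic exhaustion.

When $\db$ is applied to~\eqref{e.F} it falls on $\chi$, so only the $\zeta$ with $r/2\le|z-\zeta|\le r$ contribute. For these $\Re Q_\zeta(z)\le\varphi(z)-\delta$, by~\eqref{e.levi}. Thus $\db F_k$ and each of its derivatives are bounded, locally uniformly on $X$, by a polynomial in $k$ times $e^{k(\varphi-\delta)}$. It follows that
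\[
\beta=\sum_{k\ge0}w^k\,\db F_k(z)
\]
converges in $C^\infty(\Omega)$ to a $\db$-closed $(0,1)$-form. By (B), $\beta=\db v$ for some $v\in C^\infty(\Omega)$. As $\beta$ has no $d\bar w$ component, $v$ is holomorphic in $w$. In particular it is holomorphic on the disc $\Omega\cap\{z=p\}$, a closed submanifold of $\Omega$. After subtracting a holomorphic extension given by (C), we may assume that $v(p,\cdot)=0$.

Expand $v=\sum_k v_k(z)w^k$. Comparing coefficients gives $\db v_k=\db F_k$ and $v_k(p)=0$. Hence $f_k=F_k-v_k$ is holomorphic on $X$ and vanishes at $p$. On the compact subset $\{z\in S,\ |w|=e^{\delta/2-\varphi(z)}\}$ of $\Omega$ we have $|v|\le C$, so Cauchy's inequalities give $|v_k|\le Ce^{k(\varphi-\delta/2)}$ on $S$. Therefore, for large $k$,
\[
|f_k|\,e^{-k\varphi}\ge c\,k^{-N}-Ce^{-k\delta/2}>0\quad\text{on }S .
\]
By Proposition~\ref{p.zero}, $p\notin\mathcal{SM}\text{-hull}(S)$.

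\medskip
(i)$\Rightarrow$(ii). Let $\rho=|z|^2$ on $X$. Fix a smooth convex function $\kappa$ on $\mathbb R$ with $\kappa(t)=0$ for $t\le-1$ and $\kappa(t)=t$ for $t\ge1$. For $p\in X\setminus S$, Proposition~\ref{p.zero} gives $f\in\cO(X)$ with $f(p)=0$ and, after scaling, $\log|f|>\rho+1$ on $S$. The regularized maximum
\[
\psi_p=\rho+\kappa(\log|f|-\rho)
\]
is smooth and plurisubharmonic on $X$. It equals $\rho$ near $\{f=0\}$, in particular near $p$, and it equals the pluriharmonic function $\log|f|$ near $S$. Choose a sequence $p_j$ such that the open sets $\{dd^c\psi_{p_j}>0\}$ cover $X\setminus S$, and $\varepsilon_j>0$ so small that $\psi=\sum_j\varepsilon_j\psi_{p_j}$ converges in $C^\infty(X)$. Then $dd^c\psi$ is positive on $X\setminus S$ and zero at the points of $S$.

Near each point of $S$ choose smooth real functions $h_l$ that vanish on $S$ and whose differentials cut out $TS$ along $S$. Patch the functions $\sum_l h_l^2$ with a partition of unity to obtain a compactly supported smooth function $\tau$ on $X$. At points of $S$ we have $d\tau=0$, so $\iota_S^*dd^c\tau=0$. At these points the Levi form of $\sum_l h_l^2$ is $2\sum_l|\partial h_l|^2$, which is positive definite because $S$ is totally real. So $dd^c\tau>0$ on an open neighbourhood $V$ of $S$. Since $dd^c\psi>0$ on the compact $\operatorname{supp}\tau\setminus V$, the function $\varphi=\psi+\varepsilon\tau$ satisfies (ii) for small $\varepsilon>0$.
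\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.lower}]
The form $\alpha=\iota_S^*d^c\varphi=\iota_S^*\Im(2\partial\varphi)$ is closed by hypothesis. As $S$ is compact, $H^1_{\mathrm{dR}}(S)$ is spanned by finitely many closed forms $\eta_j$ with periods in $2\pi\mathbb Z$. Write $\eta_j=-i\,dg_j/g_j$ with $g_j$ smooth and $|g_j|=1$, and write $\alpha=d\theta+\sum_ja_j\eta_j$ with $\theta$ and the constants $a_j$ real. Set $u_k=e^{ik\theta}\prod_jg_j^{\lfloor ka_j\rfloor}$. Then
\begin{equation}\label{e.u}
-i\,du_k/u_k=k\alpha+O(1).
\end{equation}
Here and below all constants are independent of $k$ and of the points of $S$.

Let $\zeta,z\in S$ with $\ell=|z-\zeta|$ small. Join $\zeta$ to $z$ by a segment in one of finitely many fixed convex charts of $S$. This gives a path $\gamma:[0,1]\to S$ with $\gamma'=O(\ell)$ and $\gamma''=O(\ell^2)$, so that $\gamma(t)-\zeta=t\gamma'(t)+O(\ell^2)$. Expanding $\partial\varphi$ to first order at $\zeta$, we find along $\gamma$
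\[
(2\partial\varphi-dQ_\zeta)(\gamma')=2L_\zeta(\gamma',\gamma-\zeta)+O(\ell^3)=2t\,L_\zeta(\gamma',\gamma')+O(\ell^3).
\]
Both $L_\zeta(\gamma',\gamma')$ and $Q_\zeta(\zeta)$ are real. Integrating the imaginary part therefore gives
\begin{equation}\label{e.phase}
\Im Q_\zeta(z)=\int_\gamma\alpha+O(\ell^3).
\end{equation}

Now fix $z\in S$ and write
\[
\frac{F_k(z)}{u_k(z)\,e^{k\varphi(z)}}=\int_S I\,d\sigma,\qquad
I(\zeta)=\chi(z-\zeta)\,e^{k(Q_\zeta(z)-\varphi(z))}\,\frac{u_k(\zeta)}{u_k(z)} .
\]
By~\eqref{e.u} and~\eqref{e.phase}, the terms $k\int_\gamma\alpha$ cancel in the argument of $I$, leaving $O(k\ell^3+\ell)$. So for large $k$ we have $\Re I\ge|I|/2$ wherever $\ell\le k^{-2/5}$. This region contains the set $\{\ell\le k^{-1/2}\}$, which has measure at least $c_1k^{-N}$ for some $c_1>0$, and on which $|I|\ge e^{-C_0}$ by~\eqref{e.levi}. Where $\ell>k^{-2/5}$, \eqref{e.levi} gives $|I|\le\exp(-c_0k^{1/5})$. Altogether,
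\[
|F_k(z)|\,e^{-k\varphi(z)}\ge\int_S\Re I\,d\sigma\ge\tfrac12c_1e^{-C_0}k^{-N}-\sigma(S)\exp(-c_0k^{1/5}),
\]
and the first term dominates for large $k$.
\end{proof}

\section{Approximation by sections of line bundles}\label{s.gen}

Let $G$ be a subsemigroup of $\operatorname{Pic}(X)$. Following Abe~\cite{Ab}, call a compact $K\subset X$ \emph{$G$-meromorphically convex} if each $p\notin K$ is a zero of a holomorphic section of some $L\in G$ that has no zeros on $K$. Two sections are \emph{coprime} if their zero sets have no irreducible component in common. Abe proved the next theorem without coprimality, which was added by Boudreaux--Shafikov. The proof of Theorem~\ref{t.approx} covers it with small changes.

\begin{theorem}[{\cite[Thm 5.2]{BoSh}}]
Let $h$ be holomorphic on an open neighbourhood $U$ of a $G$-meromorphically convex compact $K\subset X$, and let $\varepsilon>0$. Then $\|h-f/g\|_K<\varepsilon$ for some $L\in G$ and coprime $f,g\in\Gamma(X,L)$.
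\end{theorem}

\begin{proof}
Take $B$ as before and shrink $U$ so that $U\subset B$. Then $B\setminus U\ne\varnothing$, since $X$ is connected and noncompact. For $p\in B\setminus U$ choose $L_p\in G$ and a section $g_p$ of $L_p$ that vanishes at $p$ and nowhere on $K$. By (C) there is a section $t_p$ of $L_p$ with $t_p(p)\ne0$; scale it so that $|t_p/g_p|\le1$ on $K$. Finitely many of the sets $\{|g_p|<|t_p|\}$ cover $B\setminus U$; index them by $j=1,\dots,q$, where $q\ge1$.

Define $P$ as before, with the equations $w_jg_j(z)=t_j(z)$. This compact is holomorphically convex by (C), projects into $U$, and contains the graph of $(t_j/g_j)_j$ over $K$. Approximate $h$ on $P$ by a polynomial in $w$ of degree at most $\nu$, with $\nu\ge1$, and substitute $w_j=t_j/g_j$. We obtain $\|h-f/g\|_K<\varepsilon$, where $f$ and $g=(g_1\cdots g_q)^\nu$ are sections of $L=(L_1\otimes\dots\otimes L_q)^{\otimes\nu}\in G$.

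Finally, pick one point on each irreducible component of $\{g=0\}$. These points form a closed discrete set, so by (C) some $t\in\Gamma(X,L)$ vanishes at none of them. For all but countably many $c\in\C$ the same holds for $f+ct$, which is then coprime to $g$. Replace $f$ by $f+ct$ for a small such $c$.
\end{proof}

\end{document}
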